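\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}

\title{Error Correcting Codes and Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We obtain nonlinear binary codes from the sets on which rational
functions over a finite field agree with a fixed word. These codes show that
$A(n,2h+1)>2^n/(e\,q^h)$ for every $h$ and every prime power $q\geq n$.
Consequently the lower limit of the optimal packing density of $h$-error
correcting codes is at least $1/(e\cdot h!)$. This improves Derksen's bound
$1/(h+1)!$ for every $h\geq 2$. At all large lengths, the new codes come
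asymptotically within a factor $e$ of the density that BCH codes have at
the lengths $2^m-1$.
\end{abstract}
\noindent {\it Keywords: $A(n,d)$, binary codes, packing density,
rational functions, sphere packing bound.}

\section{Introduction}
\noindent We write $\F_q$ for the field with $q$ elements, and we study
$$
A(n,d):=\max\{\#C\mid C\subseteq\F_2^n,\
\mbox{distinct words of $C$ have distance $\geq d$}\}.
$$
Our aim is a lower bound for $A(n,2h+1)$ that is good for all
lengths $n$ when $h$ is small compared to $n$.

For $n=2^m-1$, BCH codes give $A(n,2h+1)\geq 2^n/(n+1)^h$
(see~\cite{McWS}). Other lengths can be reached by shortening, at the cost of
a factor that can be nearly $2^h$. Derksen~\cite{Der} lowered this cost
to $h+1$. Using the $B_h$-sequences of Bose and Chowla~\cite{BC}, as
Graham and Sloane~\cite{GS} had done for constant weight codes, he proved that
\begin{equation}\label{eqDer}
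A(n,2h+1)\geq \frac{2^n}{(h+1)\,n^h}\,(1+o(1))
\end{equation}
for fixed $h$ and $n\to\infty$. For $h=1$, Kabatiansky and
Panchenko~\cite{KP} had already shown that $A(n,3)\sim 2^n/n$.
For $h\geq 2$ we know of no improvement of (\ref{eqDer}) that holds for all
large $n$. (The recent progress on codes of fixed distance
in~\cite{Ye} concerns the exponent of $n$ for larger alphabets.)

We show that the cost can be bounded independently of $h$. For every
prime power $q\geq n$ and every $h\geq 0$ we prove
$$
A(n,2h+1)>\frac{2^n}{e\,q^h},
$$
where $e=2.718\ldots$. In particular, the factor $h+1$ in (\ref{eqDer})
can be replaced by $e$. We do not know whether it can be replaced by $1$
when $h\geq 2$.

The factor $h+1$ arises in \cite{Der} because all weights in the (extended)
code must be congruent modulo $2h+2$. Our codes have no such restriction.
A codeword is the set of points where a rational function takes prescribed
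values, and the permitted degree of the function grows with the weight of the
word. Two polynomials can agree in as many points as the larger of their
degrees. For two rational functions the bound is the sum of the degrees, and
this is exactly what is needed to keep words of different weights apart.

The ingredients are known. Elkies~\cite{El} introduced codes over the alphabet
$\F_q\cup\{\infty\}$ whose words are the value tables of rational functions of
bounded degree (see also~\cite{JMX}). Lemmas~\ref{lemAgree}
and~\ref{lemCount} below are the genus zero cases of his distance bound and his
count, and he also averages over a random word in order to reduce the alphabet.
Averaging over the center of a ball goes back to Bassalygo and Elias
(see~\cite{Bas}). Constant weight binary codes were derived from Reed-Solomon
codes in \cite{KS} and \cite{XC}. What we add is the passage to binary codes of
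non-constant weight, by using functions of all degrees simultaneously, each
with its own threshold for the number of agreements.

Section~\ref{sec2} introduces graded families and turns them into binary codes.
Section~\ref{sec3} builds graded families from rational functions and proves
the bound above. Section~\ref{sec4} deals with limit densities, and
Section~\ref{sec5} compares some numerical values with those of~\cite{Der}.

\section{Graded families}\label{sec2}
\noindent In this section $\Sigma$ is an alphabet with $q+1\geq 2$ letters.
\begin{definition}
A \emph{graded family} of length $n$ over $\Sigma$ is a finite set $F$,
together with a word $(f_1,\dots,f_n)\in\Sigma^n$ and an integer $k(f)$ for
each $f\in F$, such that
\begin{equation}\label{eqGraded}
\#\{i\mid f_i=g_i\}\leq \frac{k(f)+k(g)}{2}-1
\end{equation}
for all distinct $f,g\in F$. For an integer $t$ we put
$$
N_F(t)=\#\{f\in F\mid k(f)\leq t\}.
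$$
\end{definition}
\noindent For example, an MDS code of dimension $k$ is a graded family with
$k(f)=k$ for all $f$. We will need families in which $k(f)$ takes many values.
The weight of $x\in\F_2^n$ is denoted by $\wt(x)$, and the Hamming distance
by $\delta$.

\begin{proposition}\label{propCode}
Let $F$ be a graded family of length $n$ over $\Sigma$, let $h\geq 0$ be an
integer, and let $y\in\Sigma^n$. Define $\phi_y:F\to\F_2^n$ by
$$
\phi_y(f)_i=\begin{cases}1&\mbox{if $f_i=y_i$,}\\
0&\mbox{otherwise,}\end{cases}
$$
and put
$$
F_y=\{f\in F\mid \wt(\phi_y(f))\geq k(f)+h\}.
$$
Then $\phi_y(F_y)$ is a code with $\#F_y$ words and minimum
distance $\geq 2h+2$.
\end{proposition}
\begin{proof}
Take distinct $f,g\in F_y$ and write $x=\phi_y(f)$ and $x'=\phi_y(g)$.
If $x_i=x_i'=1$, then $f_i=y_i=g_i$. By (\ref{eqGraded}) we get
\begin{align*}
\delta(x,x')&=\wt(x)+\wt(x')-2\,\#\{i\mid x_i=x_i'=1\}\\
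&\geq (k(f)+h)+(k(g)+h)-(k(f)+k(g)-2)=2h+2.
\end{align*}
In particular $x\neq x'$, so $\phi_y$ is injective on $F_y$.
\end{proof}

\begin{corollary}\label{corAverage}
For every graded family $F$ of length $n$ over $\Sigma$ and every integer
$h\geq 0$ we have
$$
A(n,2h+2)\geq \frac{1}{(q+1)^n}\sum_{w=0}^n\binom{n}{w}q^{n-w}N_F(w-h).
$$
\end{corollary}
\begin{proof}
Given $f\in F$, there are exactly $\binom{n}{w}q^{n-w}$ words $y\in\Sigma^n$
with $\wt(\phi_y(f))=w$. For such a word, $f$ belongs to $F_y$ if and only if
$k(f)\leq w-h$. Counting the pairs $(f,y)$ with $f\in F_y$ therefore gives
$$
\sum_{y\in\Sigma^n}\#F_y=\sum_{w=0}^n\binom{n}{w}q^{n-w}N_F(w-h).
$$
The sum on the left has $(q+1)^n$ terms, and each of them is at most
$A(n,2h+2)$ by Proposition~\ref{propCode}.
\end{proof}

\section{A construction for graded families}\label{sec3}
\noindent From now on $q$ is a prime power, and the alphabet is the projective
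line $\Sigma=\PP^1(\F_q)=\F_q\cup\{\infty\}$. By a \emph{form} of degree $s$ we
mean a homogeneous polynomial of degree $s$ in $\F_q[X,Y]$, or zero.
A \emph{rational function} of degree $s$ is a pair $f=(U:V)$ of relatively prime
forms of degree $s$, taken up to a common factor in $\F_q^\star$.
Thus there are $q+1$ rational functions of degree $0$, including the
constant $\infty=(1:0)$.

Relatively prime forms have no common zero in $\PP^1(\overline{\F}_q)$.
So $f$ has a value $f(a)=(U(a):V(a))\in\PP^1(K)$ at each point
$a\in\PP^1(K)$, for every field $K$ with $\F_q\subseteq K\subseteq\overline{\F}_q$.
The next two lemmas are standard (see~\cite{El}). We include their proofs.

\begin{lemma}\label{lemAgree}
Distinct rational functions $f$ and $g$ agree in at most $\deg f+\deg g$ points
of $\PP^1(\overline{\F}_q)$.
\end{lemma}
\begin{proof}
Write $f=(U:V)$ and $g=(U':V')$. The points where $f$ and $g$ agree are the zeroes
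of the form $UV'-U'V$ of degree $\deg f+\deg g$, so it suffices to show that this
form is not zero. Suppose that $UV'=U'V$. Since $U$ and $V$ are relatively prime,
$(U',V')=(GU,GV)$ for some polynomial $G$. Since $U'$ and $V'$ are relatively
prime, $G\in\F_q^\star$. Hence $f=g$, a contradiction.
\end{proof}

\begin{lemma}\label{lemCount}
For every integer $s\geq 0$ there are exactly $q^{2s+1}+1$ rational functions of
degree at most $s$.
\end{lemma}
\begin{proof}
Let $R_j$ be the number of rational functions of degree $j$, and fix a
representative $(U,V)$ for each of them. A nonzero pair of forms of degree $s$
can be written uniquely as $(GU,GV)$, where $(U,V)$ is one of these
representatives, of some degree $j\leq s$, and $G$ is a nonzero form of degree
$s-j$. This gives
$$
\sum_{j=0}^s R_j\,(q^{s-j+1}-1)=q^{2s+2}-1.
$$
We also have
$$
\sum_{j=0}^{s} R_j\,(q^{s-j}-1)=q^{2s}-1.
$$
Indeed, the term $j=s$ vanishes, so this is trivial for $s=0$, and for
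$s\geq 1$ it is the previous identity with $s-1$ in place of $s$.
Subtracting $q$ times the second identity from the first, we find
$$
(q-1)\sum_{j=0}^sR_j=q^{2s+2}-q^{2s+1}+q-1=(q-1)(q^{2s+1}+1).\qedhere
$$
\end{proof}

By Lemma~\ref{lemAgree}, the rational functions of bounded degree form a graded
family with $k(f)=2\deg f+1$. This would be enough for the limit densities in
Section~\ref{sec4}, but it gives no words of weight $\leq h$. To obtain a simple
bound for all $n$ and $h$, we shift the grading by prescribing one more value of $f$.

\begin{theorem}\label{theoFamily}
Let $a_1,\dots,a_n$ be distinct points of $\PP^1(\F_q)$. Let $r\geq 2$ and choose
$\beta$ with $\F_q(\beta)=\F_{q^r}$. For $b\in\PP^1(\F_{q^r})$, let $F^{(b)}$ be the
set of rational functions $f$ with $\deg f\leq n+r$ and $f(\beta)=b$. Put
$$
f_i=f(a_i)\quad\mbox{and}\quad k(f)=2\deg f+1-r.
$$
Then $F^{(b)}$ is a graded family of length $n$ over $\PP^1(\F_q)$.
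\end{theorem}
\begin{proof}
Let $f,g\in F^{(b)}$ be distinct. They agree at $\beta$ and they are defined over
$\F_q$, so they agree at each of the points
$\beta,\beta^q,\dots,\beta^{q^{r-1}}$. These $r$ points are distinct, and none of
them lies in $\PP^1(\F_q)$. By Lemma~\ref{lemAgree},
$$
\#\{i\mid f(a_i)=g(a_i)\}\leq \deg f+\deg g-r=\frac{k(f)+k(g)}{2}-1.\qedhere
$$
\end{proof}

\begin{theorem}\label{theoMain}
Let $q$ be a prime power and let $h\geq 0$ be an integer.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $1\leq n\leq q+1$, then
$$
A(n,2h+2)\geq \Big(\frac{q}{q+1}\Big)^{n-1}\,\frac{2^{n-1}}{q^h}.
$$
\item If $1\leq n\leq q$, then
$$
A(n,2h+1)\geq \Big(\frac{q}{q+1}\Big)^{n}\,\frac{2^{n}}{q^h}>\frac{2^n}{e\,q^h}.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Since $n\leq q+1$, we can choose distinct points
$a_1,\dots,a_n\in\PP^1(\F_q)$. Take any $r\geq h+2$ and consider the $q^r+1$
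families $F^{(b)}$ of Theorem~\ref{theoFamily}. Every rational function of degree
at most $n+r$ lies in exactly one of them.

Let $0\leq w\leq n$ and put $t_w=w-h+r$, so that $2\leq t_w\leq n+r$.
The condition $k(f)\leq w-h$ says that $2\deg f+1\leq t_w$, and it implies
$\deg f\leq n+r$. The largest odd integer not exceeding $t_w$ is $t_w$ or
$t_w-1$. So Lemma~\ref{lemCount} gives
$$
\sum_{b}N_{F^{(b)}}(w-h)=\varepsilon_w\,q^{t_w}+1,\qquad
\varepsilon_w=\begin{cases}1&\mbox{if $t_w$ is odd,}\\
1/q&\mbox{if $t_w$ is even.}\end{cases}
$$
Half of the words in $\F_2^n$ have even weight, and therefore
$$
\sum_{w=0}^n\binom{n}{w}\varepsilon_w=2^{n-1}\Big(1+\frac1q\Big).
$$
We apply Corollary~\ref{corAverage} to each $F^{(b)}$ and add the resulting
inequalities. This yields
\begin{align}
(q^r+1)\,A(n,2h+2)&\geq\frac{1}{(q+1)^n}\sum_{w=0}^n\binom{n}{w}q^{n-w}
\big(\varepsilon_w\,q^{w-h+r}+1\big)\notag\\
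&=\frac{q^{n+r-h}}{(q+1)^n}\,2^{n-1}\Big(1+\frac1q\Big)+1\label{eqMean}\\
&=q^r\Big(\frac{q}{q+1}\Big)^{n-1}\,\frac{2^{n-1}}{q^h}+1.\notag
\end{align}
Part (a) follows on dividing by $q^r+1$ and letting $r\to\infty$.

(b) Deleting one coordinate shows that $A(n,2h+1)\geq A(n+1,2h+2)$, so the first
inequality follows from (a). The second holds because
$(1+1/q)^n\leq(1+1/q)^q<e$.
\end{proof}

\section{Asymptotics}\label{sec4}
\noindent Following \cite{Der}, we measure $A(n,2h+1)$ against the sphere packing
bound
$$
B(n,h)=\frac{2^n}{\sum_{i=0}^h\binom{n}{i}}.
$$
For fixed $h$ we have $B(n,h)\sim h!\,2^n/n^h$, and we put
$$
\rho_{\rm inf}(h)=\liminf_{n\to\infty}\frac{A(n,2h+1)}{B(n,h)},\qquad
\rho_{\rm sup}(h)=\limsup_{n\to\infty}\frac{A(n,2h+1)}{B(n,h)}.
$$
Both numbers are at most $1$. BCH codes show that $\rho_{\rm sup}(h)\geq 1/h!$.
We know of better bounds for $\rho_{\rm sup}(h)$ only when $h=2$ or $h=3$: the
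Preparata codes~\cite{Pr} give $\rho_{\rm sup}(2)=1$, and the Goethals
codes~\cite{Go} give $\rho_{\rm sup}(3)\geq 2/3$. For the lower limit,
$\rho_{\rm inf}(1)=1$ by~\cite{KP}, shortened BCH codes give
$\rho_{\rm inf}(h)\geq 1/(2^h\,h!)$, and (\ref{eqDer}) gives
$\rho_{\rm inf}(h)\geq 1/(h+1)!$.

To apply Theorem~\ref{theoMain} we need a prime close to $n$. For fixed $h$ the
prime number theorem is enough. To let $h$ grow, we use the theorem of Baker,
Harman and Pintz~\cite{BHP} that the interval $[x-x^{0.525},x]$ contains a prime
for all sufficiently large $x$.

\begin{theorem}\label{theoDensity}
For every $h\geq 1$ we have
$$
\rho_{\rm inf}(h)\geq\frac{1}{e\cdot h!}.
$$
Moreover, if $h$ depends on $n$ and $h=o(n^{0.475})$, then
\begin{equation}\label{eqUniform}
A(n,2h+1)\geq\frac{2^n}{e\,n^h}\,(1+o(1))\qquad(n\to\infty).
\end{equation}
\end{theorem}
\begin{proof}
Put $x=n+2n^{0.525}$. For large $n$ we have $x-x^{0.525}\geq n$, so there is a prime
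$q$ with $n\leq q\leq n+2n^{0.525}$. Then
$$
1\leq (q/n)^h\leq\exp(2h\,n^{-0.475})=1+o(1),
$$
and (\ref{eqUniform}) follows from Theorem~\ref{theoMain}(b). For fixed $h$, we
divide (\ref{eqUniform}) by $B(n,h)\sim h!\,2^n/n^h$ to obtain the first statement.
\end{proof}

This is larger than Derksen's bound by the factor $(h+1)/e$, which exceeds $1$ for
all $h\geq 2$. For example, $\rho_{\rm inf}(2)>0.1839$ and
$\rho_{\rm inf}(3)>0.0613$, where the earlier bounds were $1/6$ and $1/24$. For
$h\geq 4$, the lower bounds for $\rho_{\rm inf}(h)$ and $\rho_{\rm sup}(h)$ now
differ only by the factor $e$.

Theorem~\ref{theoDensity} falls short of two natural statements. The first is
$\rho_{\rm inf}(h)\geq 1/h!$, which says that the density of BCH codes can be
matched at all large lengths. The second is $\rho_{\rm inf}(h)=1$, which says that
the sphere packing bound is asymptotically sharp. We can neither prove nor
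disprove either of them for any $h\geq 2$. Note that the right-hand side of
(\ref{eqMean}), divided by $q^r+1$, is the exact mean size of our codes over all
choices of $y$ and $b$. A better constant than $1/e$ from this construction would
therefore require a special choice of $y$ and $b$.

\section{Table of improved bounds for $A(n,d)$}\label{sec5}
\noindent Theorem~\ref{theoMain} also gives improvements at moderate lengths. Below
we list a sample of parameters from the table in \cite{Der} (arXiv version). Each
length $n$ is prime, and we take $q=n$ and $d=2h+1$. Under ``new'' is the lower bound
$$
n-h\log_2 q-n\log_2(1+1/q)
$$
for $\log_2A(n,d)$ from Theorem~\ref{theoMain}(b), and under ``old'' is the bound
proved in \cite{Der}. The last column shows the factor by which the number of
codewords increases. All values are rounded.

\bigskip
\begin{center}
{\small
\begin{tabular}{||c|c|c|c|c||c|c|c|c|c||}
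\hline\hline
$n$ & $d$ & new & old & ratio & $n$ & $d$ & new & old & ratio\\
\hline\hline
293 & 5 & 275.1702 & 275.0206 & 1.11 & 317 & 19 & 240.7845 & 238.9536 & 3.56\\
317 & 7 & 290.6346 & 290.0705 & 1.48 & 317 & 21 & 232.4762 & 230.5601 & 3.77\\
317 & 9 & 282.3262 & 281.4402 & 1.85 & 401 & 21 & 313.0845 & 311.1089 & 3.93\\
317 & 11 & 274.0179 & 272.8689 & 2.22 & 317 & 23 & 224.1678 & 222.1954 & 3.92\\
317 & 13 & 265.7095 & 264.3390 & 2.59 & 317 & 25 & 215.8595 & 213.8524 & 4.02\\
173 & 15 & 119.5191 & 118.0449 & 2.78 & 317 & 27 & 207.5512 & 205.5243 & 4.08\\
317 & 15 & 257.4012 & 255.8431 & 2.94 & 421 & 27 & 306.2292 & 304.0481 & 4.53\\
173 & 17 & 112.0844 & 110.5331 & 2.93 & 317 & 29 & 199.2428 & 197.2053 & 4.11\\
317 & 17 & 249.0929 & 247.3809 & 3.28 & 421 & 29 & 297.5115 & 295.3018 & 4.63\\
\hline\hline
\end{tabular}}
\end{center}
\bigskip

\end{document}
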